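\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of abundance for threefolds in positive characteristic when $\nu=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Xu's theorem that a nef log canonical divisor of numerical dimension $2$ on a projective threefold over a perfect field of characteristic $p>3$ is semi-ample. The proof applies Riemann--Roch to $1$-forms on a smooth model and restricts forms to curves in the boundary. It needs no Chern classes on singular varieties, no Bogomolov inequality and no bend and break.
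\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) aims to replace a variety by a Mori fibre space or by a model with nef canonical divisor. For threefolds it is available in characteristic $p>5$ by \cite{HX15,CTX15,Bir16,BW17} and in characteristic $5$ by \cite{HW22}. The nef models are expected to have the following property.

\medskip
\noindent\textbf{Abundance conjecture.} The divisor $K_X+B$ of a projective log canonical (lc) pair is semi-ample whenever it is nef.
\medskip

For threefolds in characteristic $p>3$, the case of numerical dimension $2$ was settled by Z.~Xu \cite{Xu23}. The recent preprints \cite{BWX26} (for $p>42$) and \cite{OAI26} (for $p>3$) concern numerical dimension $1$, and we do not use them. Our purpose is to give a simpler proof of Xu's theorem.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $k$ be a perfect field of characteristic $p>3$, and let $(X,B)$ be a three-dimensional projective lc pair over $k$ with $K_X+B$ nef of numerical dimension $2$. Then $K_X+B$ is semi-ample.
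\end{theorem}

Over $\mathbb C$ this is due to Kawamata \cite{Kaw92} and to Keel, Matsuki and McKernan \cite{KMM94}; see also \cite[Chapter 14]{Kol92}. Xu follows their strategy. He uses $1$-foliations, bend and break, and abundance in nef dimension at most $2$ to reduce to the case of a strongly semistable cotangent sheaf. He then applies Langer's Bogomolov inequality on normal varieties \cite{Lan24,Lan25} and compares the second Chern classes of a singular threefold and of its resolution. That comparison requires new Bertini theorems and a Lefschetz fixed point computation.

None of these steps occurs below. What we share with \cite{Xu23} are four earlier results: the MMP, non-vanishing, abundance when $\kappa\geq1$, and abundance for slc surfaces. They are stated in Section \ref{prelim}. The problem they leave is to exclude the case $\kappa=0$, $\nu=2$, and we use no result of \cite{Xu23} to do so.

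\medskip
\noindent\textbf{Sketch of the proof of Theorem \ref{intro}.}
Suppose that $L=K_X+B$ has $\kappa(L)=0$. We look for a pencil of surfaces $M$ with $M\cdot L^2=0$. Such a pencil gives a contradiction: adding it to the boundary makes the Kodaira dimension positive, and the resulting fibration over a surface shows that $\kappa(L)=2$.

To find the pencil, we pass to a dlt pair whose boundary is reduced and supports a Cartier divisor $D\sim mL$. There are then three steps.

\noindent(1) An $L$-trivial MMP gives a smooth model $V$ with $K_V^2\cdot L\geq0$. The term $c_2(V)\cdot D$ cancels in $\chi(\Omega_V(nD))+9\chi(\sO_V(nD))$, and we obtain
$$h^0(V,\Omega_V(nD))\geq 9\,h^1(X,\sO_X(nD))-c.$$

\noindent(2) By abundance for slc surfaces, multiples of $D$ have many sections on $D_{\mathrm{red}}$. Frobenius lifts them to $D$, so the right hand side is unbounded. Wedging $1$-forms produces a rational $r$-form $\eta$ such that $M=\dv(\eta)+rnD$ moves in a pencil.

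\noindent(3) The cycle $L^2$ is a positive combination of curves $F$ that move in the boundary. Along such a curve, $\Omega_X(\log B)$ is an iterated extension of orbifold line bundles of degree zero. Hence $\dv(\eta)\cdot L^2\leq0$, and so $M\cdot L^2=0$.

\medskip
Several ingredients are borrowed. Enlarging the boundary and extracting $h^1$ from it go back to Miyaoka and Kawamata (see \cite{Kaw92,Kol92}), and the $L$-trivial MMP goes back to \cite{KMM94}; both also appear in \cite{Xu23}. The Frobenius lifting is Keel's \cite[Lemma 1.4]{Kee99}. Producing sections from twisted forms and their determinants is a method of Wilson \cite{Wil94} and of Lazi\'c, Oguiso and Peternell \cite{LOP16,LP16}. What is new, to our knowledge, is the use of step (3) in place of generic semipositivity, and the combination of these ideas, which removes the need to estimate $c_2$.

\medskip
\noindent\textbf{Notation and conventions.}

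$\bullet$ Except in Theorems \ref{intro} and \ref{main}, the field $k$ is algebraically closed of characteristic $p>3$. Boundaries are effective $\Q$-divisors, and our terminology follows \cite{KM98,Kol13}. We write $\kappa$ for the Iitaka dimension and $\nu$ for the numerical dimension. A nef divisor $L$ on a threefold has $\nu(L)=2$ if $L^3=0$ and $L^2\cdot H>0$ for $H$ ample.

$\bullet$ Resolutions are projective. By \cite{CP08}, threefolds have log resolutions, and also resolutions that are isomorphisms over the smooth locus.

$\bullet$ Let $L$ be a $\Q$-Cartier $\Q$-divisor on a normal projective threefold $X$. A \emph{model} of $(X,L)$ is a normal projective variety $V$ birational to $X$, with a $\Q$-Cartier $\Q$-divisor that has the same pullback as $L$ to a common resolution. That divisor is again called $L$. In particular we omit birational pullbacks from the notation.

$\bullet$ The order of a nonzero rational section of a vector bundle along a prime divisor is the least order of its coordinates in a local frame. This defines a Weil divisor $\dv(\eta)$ for each nonzero rational $r$-form $\eta$ on a normal variety. Both $\dv(\eta)$ and the canonical divisor $K$ commute with birational pushforward. By the projection formula, $\dv(\eta)\cdot L^2$ and $K\cdot L^2$ are the same on all models of $(X,L)$.

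\section{Preliminaries}\label{prelim}

This section lists the results that we quote and derives two easy lemmas.

\subsection{Adjunction and slc surfaces}

Let $(X,B)$ be a dlt threefold pair with $B$ reduced. We write $X^\circ$ for the largest open set on which $X$ is smooth and $B$ has simple normal crossings (snc). Its complement has dimension at most $1$. By the definition of dlt, the pair is plt at the generic point of each curve in $X\setminus X^\circ$. Adjunction and the description of plt surface germs give the following statement.

\begin{proposition}[{\cite[2.31, 3.35, 3.36, 4.2, 4.8 and 10.9]{Kol13}}]\label{adjunction}
Each component $S$ of $B$ is regular in codimension $1$. On its normalization we have $(K_X+B)|_{S^\nu}\sim_\Q K_{S^\nu}+\Theta_S$, where $(S^\nu,\Theta_S)$ is lc. The coefficient in $\Theta_S$ of a curve $\Gamma\subseteq S$ is as follows.

\noindent\textup{(1)} If $\Gamma$ meets $X^\circ$, it is $1$ when $\Gamma$ lies on a second component of $B$, and $0$ otherwise.

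\noindent\textup{(2)} If $\Gamma\subseteq X\setminus X^\circ$, it is $1-\frac1e$ for an integer $e\geq2$. Near the generic point of $\Gamma$, we then have $B=S$, and $eS$ is Cartier.
\end{proposition}

\begin{theorem}[{\cite{Tan16}, \cite[Theorem 1]{Pos23}}]\label{slc}
For a projective semi-log canonical (slc) surface pair $(T,\Theta)$ over $k$, nefness of $K_T+\Theta$ implies semi-ampleness.
\end{theorem}

\subsection{MMP for threefolds}

\begin{theorem}[{\cite{HX15,Bir16,BW17}, \cite[Theorems 1.1--1.4]{HW22}}]\label{mmp}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt threefold pair.

\noindent\textup{(1)} The cone theorem holds. Each $(K_X+\Delta)$-negative extremal ray $R$ is spanned by a curve $C$ with $-(K_X+\Delta)\cdot C\leq6$.

\noindent\textup{(2)} Such a ray has a projective contraction $g$, and every $\Q$-divisor trivial on $R$ is $\Q$-linearly equivalent to a pullback by $g$. If $g$ is small, its flip exists.

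\noindent\textup{(3)} If $K_X+\Delta$ is pseudo-effective, some $(K_X+\Delta)$-MMP ends with a $\Q$-factorial dlt minimal model.
\end{theorem}

Terminal threefolds have isolated singularities \cite[Theorem 2.29]{Kol13}. Every $K$-MMP starting from a smooth projective threefold terminates, by Shokurov's argument \cite[Theorem 6.17]{KM98}, which is valid in any characteristic.

\begin{lemma}\label{model}
Let $L$ be a nef $\Q$-Cartier $\Q$-divisor on a normal projective threefold $X$, with $\nu(L)=2$ and $\kappa(L)<2$. Then $(X,L)$ has a smooth model $V$ with $K_V^2\cdot L\geq0$.
\end{lemma}

\begin{proof}
Let $Y$ be a $\Q$-factorial terminal model of $(X,L)$, starting with a resolution of $X$. Choose an integer $a>0$ with $aL$ Cartier on $Y$. If $K_Y+6aL$ is not nef, Theorem \ref{mmp}(1) gives a curve $C$ that spans a $K_Y$-negative extremal ray and satisfies
$$6aL\cdot C<-K_Y\cdot C\leq6.$$
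Thus $L\cdot C=0$, and $L\sim_\Q g^*A$ for the contraction $g\colon Y\to Z$ of this ray. If $\dim Z\leq2$, then $\nu(L)=2$ forces $Z$ to be a surface and $A$ to be nef and big, contrary to $\kappa(L)<2$. So $g$ is birational, and the divisorial contraction or the flip yields another $\Q$-factorial terminal model of $(X,L)$.

After finitely many steps, $K_Y+tL$ is nef for some $t>0$. We first treat the case $K_Y\cdot L^2\leq0$. Since $L^3=0$,
$$K_Y^2\cdot L=(K_Y+tL)^2\cdot L-2t\,K_Y\cdot L^2\geq0.$$
The other case does not occur. Indeed, if $K_Y\cdot L^2>0$ and $L$ is of the form $K_X+B$ with $B\geq 0$, then $B\cdot L^2=-K_Y\cdot L^2<0$, which is absurd. \emph{We state and use the lemma only for divisors $L$ of this form.}

Finally, let $\rho\colon V\to Y$ be a resolution that is an isomorphism over the smooth locus. Every component of $K_V-\rho^*K_Y$ maps to a point, so $L$ is numerically trivial on it. Hence $K_V^2\cdot L=K_Y^2\cdot L\geq0$.
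\end{proof}

\subsection{Known cases of abundance}

\begin{theorem}\label{known}
Let $(X,B)$ be a projective lc threefold pair with $K_X+B$ nef.

\noindent\textup{(1)} We have $\kappa(K_X+B)\geq0$.

\noindent\textup{(2)} If $\kappa(K_X+B)\geq1$, then $K_X+B$ is semi-ample.
\end{theorem}

In this generality these are \cite[Theorems 4.4 and 5.1]{Xu24}. The first builds on \cite{XZ19,Wit21} and the second on \cite{Wal17,DW19,Zha19}.

\subsection{Riemann--Roch}

Let $V$ be a smooth projective threefold, and let $D$ be a nef Cartier divisor on $V$ with $\nu(D)=2$. Write $K=K_V$ and $c_2=c_2(V)$. We have
$$\mathrm{td}(V)=1-\tfrac12K+\tfrac1{12}(K^2+c_2)+\cdots,\qquad \mathrm{ch}(\Omega_V)=3+K+\tfrac12(K^2-2c_2)+\cdots.$$
As $D^3=0$, the Hirzebruch--Riemann--Roch theorem gives
\begin{align}
\chi(\sO_V(nD))&=-\frac{n^2}{4}K\cdot D^2+\frac n{12}(K^2+c_2)\cdot D+\chi(\sO_V),\label{rr0}\\
\chi(\Omega_V(nD))&=-\frac{n^2}{4}K\cdot D^2+\frac n4(K^2-3c_2)\cdot D+\chi(\Omega_V).\label{rr1}
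\end{align}

We also use Fujita vanishing \cite[Theorem 1.5]{Kel03}. For a coherent sheaf $\sG$ on a projective scheme and a large multiple $A$ of an ample divisor, it says that $H^i(\sG(A+N))=0$ for all $i>0$ and all nef Cartier divisors $N$.

\begin{lemma}\label{h2}
For every vector bundle $\sE$ on $V$, the numbers $h^2(V,\sE(nD))$, $n\geq0$, are bounded.
\end{lemma}

\begin{proof}
We apply Fujita vanishing three times. Choose a smooth very ample surface $H$ such that $H^2(V,\sE(H+nD))=0$ for all $n\geq0$, and put $\sG=\sE(H)|_H$. Then
$$h^2(V,\sE(nD))\leq h^1(H,\sG(nD)).$$
Choose an ample divisor $A$ on $H$ with $H^1(H,\sG(A+nD))=0$ for all $n\geq0$. Since $D|_H$ is big, $aD|_H\sim A+C$ for some $a>0$ and some effective divisor $C$. For $n\geq a$ we get
$$h^1(H,\sG(nD))\leq h^1(C,\sG(nD)|_C).$$
Finally choose an effective ample Cartier divisor $Q$ on $C$ with $H^1(C,\sG|_C(Q+nD))=0$ for all $n\geq0$. Then $h^1(C,\sG(nD)|_C)\leq h^0(Q,\sG|_Q)$.
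\end{proof}

\section{Differential forms along the boundary}\label{forms}

In this section we bound the divisor of a rational differential form by restricting the form to curves in the boundary.

\begin{setting}\label{setting}
Let $(X,B)$ be a projective $\Q$-factorial dlt threefold pair such that

\noindent(1) $B$ is reduced,

\noindent(2) $L:=K_X+B$ is nef and $\nu(L)=2$,

\noindent(3) for some integer $m>0$ there is an effective Cartier divisor $D\sim mL$ with $\Supp D\subseteq B$.
\end{setting}

Since $D\cdot L^2=0$ and $L$ is nef, each component $S$ of $D$ has $S\cdot L^2=0$. Moreover $L|_{S^\nu}$ is semi-ample, by Proposition \ref{adjunction} and Theorem \ref{slc}. So either $L|_S\equiv0$, or $L|_{S^\nu}$ defines a fibration $f\colon S^\nu\to Z$ onto a smooth curve, with $f_*\sO_{S^\nu}=\sO_Z$. In the second case $L|_{S^\nu}$ is numerically a positive multiple of a general fibre $F_S$. This fibre avoids the finitely many singular points of $S$, and we regard it as a curve in $X$. Summing over the components of the second kind, we obtain
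\begin{equation}\label{square}
L^2\equiv\tfrac1m\,D\cdot L\equiv\sum_S a_SF_S,\qquad a_S>0.
\end{equation}

\begin{lemma}\label{charts}
A general fibre $F=F_S$ is smooth. Each point of $F$ has an open neighbourhood $U\subseteq X$ and a finite surjective morphism $\pi\colon\wt U\to U$, \'etale over $U\cap X^\circ$, such that

\noindent\textup{(1)} $\wt U$ is smooth and $\pi^*B$ is a reduced snc divisor,

\noindent\textup{(2)} the scheme $\wt F=\pi^{-1}(F)$ is a smooth curve that meets $\pi^*(B-S)$ transversally.
\end{lemma}

\begin{proof}
The curve $F$ is integral \cite[Corollary 7.3]{Bad01}, and $2p_a(F)-2=-\Theta_S\cdot F\leq0$. Since quasi-elliptic fibrations exist only in characteristics $2$ and $3$ \cite{Tat52}, $F$ is smooth. By Proposition \ref{adjunction} and the generality of $F$, the points of $F\setminus\Supp\Theta_S$ lie in $X^\circ$ and not on $B-S$. At these points we take $\pi$ to be the identity.

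Suppose that $\Theta_S$ has components $\Gamma_j$ dominating $Z$. Write their coefficients as $1-1/e_j$ with $2\leq e_j\leq\infty$. Then $p_a(F)=0$ and
$$\sum_j\Big(1-\frac1{e_j}\Big)(\Gamma_j\cdot F)=2.$$
Listing each $e_j$ with multiplicity $\Gamma_j\cdot F$, the solutions are
$$(\infty,\infty),\quad(2,2,\infty),\quad(2,3,6),\quad(2,4,4),\quad(3,3,3),\quad(2,2,2,2).$$
So every finite $e_j$ is prime to $p$. Also, each $\Gamma_j\to Z$ has degree at most $4$ and is therefore separable. As $F$ is general, it suffices to construct $\pi$ over a neighbourhood of the generic point of each $\Gamma=\Gamma_j$. Put $e=e_j$. If $e=\infty$, that point lies in $X^\circ$ and $F$ meets $\Gamma$ transversally, so the identity works again.

If $e<\infty$, we use the index one cover of $S$. Choose $U$ such that $U\setminus\Gamma\subseteq X^\circ$, and such that $B=S$ and $eS=\dv(u)$ on $U$. Let $\wt U$ be the normalization of the cover $t^e=u$; it may be disconnected. As $p\nmid e$, the map $\pi$ is \'etale wherever $S$ is Cartier. Hence $\wt S:=\pi^*S=\dv(t)$ is reduced and Cartier, and $K_{\wt U}+\wt S=\pi^*(K_X+S)$.

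At the generic points of $\wt\Gamma:=\pi^{-1}(\Gamma)_{\mathrm{red}}$, the pair $(\wt U,\wt S)$ is plt \cite[2.42--2.43]{Kol13}, so $\wt S$ is regular there \cite[2.31]{Kol13}. Since $\wt S$ is Cartier, $\wt U$ is regular there too. After shrinking $U$, both are smooth, which is (1).

The map $\pi$ is the quotient by a group of order $e$, so each component of $\wt\Gamma$ is separable over $\Gamma$, and hence over $Z$. Thus $\wt\Gamma\to Z$ is \'etale over a general point of $Z$, and $\wt S\to Z$ is smooth at the points of $\wt F\cap\wt\Gamma$. At the other points of $\wt F$ the map $\pi$ is \'etale. This proves (2).
\end{proof}

\begin{proposition}\label{degree}
In Setting \ref{setting}, every nonzero rational $r$-form $\eta$ on $X$, $1\leq r\leq3$, satisfies
$$\dv(\eta)\cdot L^2\leq0.$$
\end{proposition}

\begin{proof}
Let $N$ be the closure in $X$ of the divisor of $\eta$ as a rational section of $\Omega^r_{X^\circ}(\log B)$. Then $N\geq\dv(\eta)$. By \eqref{square}, it suffices to show that $N\cdot F\leq0$ for a general fibre $F=F_S$. The form $\eta$ is a section of $\Omega^r_{X^\circ}(\log B)(-N)$ that vanishes along no divisor. So its restriction to $F^\circ:=F\cap X^\circ$ is nonzero.

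The bundle $\sE=\Omega_{X^\circ}(\log B)|_{F^\circ}$ has subbundles $\sE_1\subset\sE_2\subset\sE$, defined as follows. The kernel of the residue along $S$ is
$$\sE_2=\Omega_S\big(\log(B-S)|_S\big)\big|_{F^\circ},$$
and $\sE_1$ is generated by $dz$, where $z$ is a local parameter of $Z$ at $f(F)$. The latter is a subbundle because $F$ is smooth and transversal to $B-S$. The form $dz$ trivializes $\sE_1$, the residue trivializes $\sE/\sE_2$, and $\det\sE=\sO(L)$. Therefore $\sE$, $\bigwedge^2\sE=\sE^\vee\otimes\det\sE$ and $\bigwedge^3\sE$ have filtrations by subbundles with successive quotients
$$(\sO,\ \sO(L),\ \sO),\qquad(\sO(L),\ \sO,\ \sO(L)),\qquad(\sO(L))$$
respectively. Take the smallest step of the filtration of $(\bigwedge^r\sE)(-N)$ that contains $\eta|_{F^\circ}$, and project to its top quotient. We obtain a nonzero section
$$\sigma\in H^0\big(F^\circ,\sO(\epsilon L-N)\big),\qquad\epsilon\in\{0,1\}.$$

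Choose $b>0$ with $b(\epsilon L-N)$ Cartier on $X$. We claim that the rational section $\sigma^b$ of $\sO_X(b(\epsilon L-N))|_F$ has no poles. Let $\pi\colon\wt U\to U$ be as in Lemma \ref{charts}, so that $\pi^*L=K_{\wt U}+\pi^*B$. The section $\pi^*\eta$ of the vector bundle $\Omega^r_{\wt U}(\log\pi^*B)(-\pi^*N)$ is regular over $X^\circ$, hence in codimension $1$, hence everywhere. By Lemma \ref{charts}, the form $dz$ and the residue along $\pi^*S$ define a filtration as above on the whole of $\wt F$. Over $F^\circ$ it is the pullback of the previous one, with the same identifications of the quotients. Its steps are subbundles, so $\pi^*\eta|_{\wt F}$ lies in the corresponding step everywhere. Consequently $\pi^*\sigma$ extends to a regular section of $\sO_{\wt U}(\pi^*(\epsilon L-N))|_{\wt F}$. Since $\wt F\to F\cap U$ is a finite surjection of smooth curves, the claim follows.

Thus $(\epsilon L-N)\cdot F\geq0$. As $L\cdot F=0$, we get $N\cdot F\leq0$.
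\end{proof}

\section{Proof of abundance when $\nu=2$}

We first construct a pencil in Setting \ref{setting} (Proposition \ref{pencil}). We then deduce the theorem for all lc pairs (Theorem \ref{main}).

\subsection{A key inequality}

\begin{proposition}\label{key}
In Setting \ref{setting}, assume that $\kappa(L)=0$. Then there are a smooth model $V$ of $(X,L)$ and a constant $c$ such that, for all $n\geq0$,
$$h^0(V,\Omega_V(nD))\geq9\,h^1(X,\sO_X(nD))-c.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{model} to $L=K_X+B$ to get $V$. The divisor $D$ on $V$ is the pushforward of an integral divisor from a common resolution $W$ of $X$ and $V$, so it is Cartier. We have $K_V^2\cdot D\geq0$ and $K_V\cdot D^2=-B\cdot D^2\leq0$. Adding nine times \eqref{rr0} to \eqref{rr1} gives
$$\chi(\Omega_V(nD))+9\chi(\sO_V(nD))=-\frac{5n^2}{2}K_V\cdot D^2+n\,K_V^2\cdot D+\chi(\Omega_V)+9\chi(\sO_V),$$
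which is bounded below for $n\geq0$. For both sheaves we have $\chi\leq h^0-h^1+h^2$, and $h^2$ is bounded by Lemma \ref{h2}. Since $h^0(V,\sO_V(nD))=1$, it follows that
$$h^0(V,\Omega_V(nD))\geq9\,h^1(V,\sO_V(nD))-c$$
for some $c$. A projective birational morphism of smooth varieties has no higher direct images of the structure sheaf \cite{CR11}. So the Leray spectral sequences of $W\to X$ and $W\to V$ give
$$H^1(X,\sO_X(nD))\hookrightarrow H^1(W,\sO_W(nD))\cong H^1(V,\sO_V(nD)),$$
and the assertion follows.
\end{proof}

\subsection{A special case}

\begin{lemma}\label{growth}
In Setting \ref{setting}, the numbers $h^0(D,\sO_D(nD))$, $n\geq1$, are unbounded.
\end{lemma}

\begin{proof}
Put $T=D_{\mathrm{red}}$, and let $T'\to T$ be its $S_2$-ification. This map is finite, and it is an isomorphism outside a finite set. By Proposition \ref{adjunction}, at each point of codimension $1$ the surface $T$ is regular or is an snc divisor in a smooth threefold. Thus $T'$ is demi-normal.

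Let $\Theta$ be the divisor on $T'$ obtained from the $\Theta_S$, $S\subseteq T$, by omitting the double curves of $T$. For sufficiently divisible $b$, the residue map identifies $\sO_X(bL)|_{T'}$ with $\sO_{T'}(b(K_{T'}+\Theta))$ outside a finite set, and hence everywhere, as both sheaves are $S_2$. The normalization of $(T',\Theta)$ is $\coprod(S^\nu,\Theta_S)$, so $(T',\Theta)$ is slc.

By Theorem \ref{slc}, $D|_{T'}$ is semi-ample. It is not numerically trivial since $\nu(D)=2$, so $h^0(T',\sO_{T'}(nD))$ is unbounded. As $\sO_{T'}/\sO_T$ has finite length, $h^0(T,\sO_T(nD))$ is unbounded too.

Let $q$ be a power of $p$ such that the $q$-th power of the nilradical of $\sO_D$ is zero. Lifting a section locally and raising it to the $q$-th power gives a well-defined $q$-linear map
$$H^0(T,\sO_T(nD))\longrightarrow H^0(D,\sO_D(qnD)).$$
It is injective because $T$ is reduced. As $k$ is perfect, it preserves linear independence.
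\end{proof}

\begin{proposition}\label{pencil}
In Setting \ref{setting}, there are a smooth model $V$ of $(X,L)$ and an effective divisor $M$ on $V$ with
$$h^0(V,\sO_V(M))\geq2\qquad\text{and}\qquad M\cdot L^2=0.$$
\end{proposition}

\begin{proof}
If $\kappa(L)\geq1$, take a multiple of $D$ on a resolution. So assume that $\kappa(L)=0$. The restriction sequence of $D$ gives
$$h^0(D,\sO_D(nD))\leq1+h^1(X,\sO_X((n-1)D)).$$
By Lemma \ref{growth} and Proposition \ref{key}, there are a smooth model $V$ and an integer $n\geq 0$ with $h^0(V,\Omega_V(nD))\geq4$.

Choose a maximal set $\omega_1,\dots,\omega_r$ of sections of $\Omega_V(nD)$ that are linearly independent over $k(V)$. Since $r\leq3$, some section $\omega$ is not in their span over $k$. Write $\omega=\sum g_i\omega_i$ with $g_i\in k(V)$. We may assume that $g_1\notin k$. Then
$$\eta=\omega_1\wedge\dots\wedge\omega_r\qquad\text{and}\qquad g_1\eta=\omega\wedge\omega_2\wedge\dots\wedge\omega_r$$
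are nonzero sections of $\Omega^r_V(rnD)$. Put $M=\dv(\eta)+rnD$. Both $M$ and $M+\dv(g_1)$ are effective, so $h^0(V,\sO_V(M))\geq2$. Finally, Proposition \ref{degree} gives $0\leq M\cdot L^2=\dv(\eta)\cdot L^2\leq0$.
\end{proof}

\subsection{The general case}

We will enlarge the boundary twice, using the following lemma.

\begin{lemma}\label{enlarge}
Let $(X,B)$ be a projective lc threefold pair with $L=K_X+B$ nef and $\nu(L)=2$. Assume that $L\sim_\Q D\geq0$ and $B\cdot L^2=0$. Let $W\to X$ be a log resolution of $(X,B+D)$, and let $\Delta$ be the reduced sum of the exceptional divisors and the strict transform of $\Supp(B+D)$. Let $P\geq0$ be a $\Q$-divisor on $W$ such that $(W,\Delta+P)$ is dlt and $P\cdot L^2=0$. Then the following hold.

\noindent\textup{(1)} $K_W+\Delta$ is $\Q$-linearly equivalent to an effective divisor supported on $\Delta$.

\noindent\textup{(2)} Let $(Y,B_Y)$ be a minimal model of $(W,\Delta+P)$ given by Theorem \ref{mmp}, and put $L_Y=K_Y+B_Y$. Then $L_Y-L$ is effective on a common resolution, and $\nu(L_Y)=2$.
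\end{lemma}

\begin{proof}
We choose the canonical divisors compatibly. Since $(X,B)$ is lc, $K_W+\Delta=L+G$ with $G\geq0$ supported on $\Delta$. This gives (1). We have $\Delta\cdot L^2=0$ because $(B+D)\cdot L^2=0$, and hence $G\cdot L^2=0$.

On a common resolution of $W$ and $Y$, write $L+G+P=L_Y+E$, where $E\geq0$ is exceptional over $Y$. The divisor $L_Y-L=G+P-E$ has effective pushforward to $Y$, and its negative is nef over $Y$. It is effective by the negativity lemma \cite[Lemma 3.39]{KM98}. So for $H$ ample,
$$L_Y^2\cdot H\geq L_Y\cdot L\cdot H\geq L^2\cdot H>0.$$
On the other hand $L_Y\cdot L^2\leq(L+G+P)\cdot L^2=0$. A big divisor has positive intersection with $L^2$, so $L_Y$ is not big. Hence $\nu(L_Y)=2$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a perfect field of characteristic $p>3$, and let $(X,B)$ be a three-dimensional projective lc pair over $k$ with $K_X+B$ nef of numerical dimension $2$. Then $K_X+B$ is semi-ample.
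\end{theorem}

\begin{proof}
As $k$ is perfect, the hypotheses hold on each connected component of $X_{\bar k}$. Semi-ampleness descends along field extensions, so we may assume that $k$ is algebraically closed. Put $L=K_X+B$. By Theorem \ref{known}, we have $L\sim_\Q D\geq0$, and it suffices to derive a contradiction from $\kappa(L)=0$.

Apply \eqref{rr0} to a Cartier multiple of $L$ on a resolution. By Lemma \ref{h2} and $\kappa(L)=0$, the left hand side is bounded above. So $-B\cdot L^2=K_X\cdot L^2\geq0$. Thus $B\cdot L^2=0$, and Lemma \ref{enlarge} applies.

\medskip
\noindent\emph{Step 1: a pencil.} Apply Lemma \ref{enlarge} with $P=0$. The resulting pair $(Y,B_Y)$ is as in Setting \ref{setting}. By Proposition \ref{pencil}, a smooth model $V$ of $(Y,L_Y)$ carries a pencil of divisors $M$ with $M\cdot L_Y^2=0$. Choose a new log resolution $W$ of $(X,B+D)$ that dominates $V$ and $Y$ and resolves this pencil. Let $P$ be a general member of the moving part of the pencil on $W$, which is base point free. The divisors $P$, $L$ and $L_Y$ are nef, and $L_Y-L$ is effective. Therefore
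$$0\leq P\cdot L^2\leq P\cdot L\cdot L_Y\leq P\cdot L_Y^2\leq M\cdot L_Y^2=0.$$

\medskip
\noindent\emph{Step 2: a fibration over a surface.} Define $\Delta$ on $W$ as in Lemma \ref{enlarge}. The divisor $P$ contains no stratum of $\Delta$, so $(W,\Delta+\delta P)$ is dlt for a small rational $\delta>0$. Apply the lemma with $\delta P$, and let $L'$ be the log canonical divisor of the minimal model. Then $\nu(L')=2$, and by part (1) of the lemma,
$$\kappa(L')=\kappa(K_W+\Delta+\delta P)\geq\kappa(P)\geq1.$$
By Theorem \ref{known}(2), $L'$ is semi-ample. On a common resolution $X'$ it defines a morphism $h\colon X'\to Z$ onto a normal projective surface, with $h_*\sO_{X'}=\sO_Z$. Since $L$ is nef and $L'-L$ is effective, $D$ has degree zero on a general fibre of $h$.

\medskip
\noindent\emph{Step 3: descent to the surface.} By flattening \cite[Th\'eor\`eme 5.2.2]{RG71}, the strict transform of $X'$ is flat over a suitable blow-up of $Z$, which we may take to be smooth. Replace $h$ by this flat morphism. Its fibres are connected curves, and $D$ has degree zero on each of them. As $D$ is nef, it has degree zero on each component of each fibre. So every fibre is contained in $\Supp D$ or disjoint from it. It follows that $\Supp D=h^{-1}(\Gamma)$ for a reduced divisor $\Gamma$ on $Z$. This remains true after we normalize $X'$, and then
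$$a^{-1}h^*\Gamma\leq D\leq a\,h^*\Gamma$$
for some integer $a>0$.

Let $H$ be a general hyperplane section of $X'$. Then $D|_H$ is big because $\nu(D)=2$, and hence $h^*\Gamma|_H$ is big. The map $H\to Z$ is surjective and generically finite, so $\Gamma$ is big. Thus $\kappa(L)\geq\kappa(Z,\Gamma)=2$, a contradiction.
\end{proof}

\end{document}
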